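\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\prim}{\mathrm{prim}}
\DeclareMathOperator{\rank}{rank}
\newcommand{\pesk}{X_1^\sigma}
\newcommand{\DV}{X_6^\sigma}

\title[Cubic fourfolds associated to Peskine sixfolds]{Cubic fourfolds associated to Peskine sixfolds and Debarre--Voisin fourfolds: short proofs}
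\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brooke, Flapan, Frei and Marquand determined which special trivectors in ten variables have an associated K3 surface or cubic fourfold. In discriminant $24$, they identified the Debarre--Voisin fourfold with the variety of lines of a smooth cubic fourfold inside the Peskine sixfold. We give short proofs of both results. The isomorphism is obtained by intersecting with a fixed six-dimensional subspace, and the smoothness of the cubic is proved without a computer.
\end{abstract}

\maketitle

\section{Introduction}

The lines on a smooth cubic fourfold $Y$ form a hyperk\"ahler fourfold $F(Y)$, whose primitive second cohomology recovers the primitive middle cohomology of $Y$ \cite{BD}. A similar pair of varieties is attached to a trivector $\sigma\in\bigwedge^3V_{10}^\vee$ on a complex vector space of dimension $10$. Writing $\sigma_v=\sigma(v,-,-)$, they are the Debarre--Voisin variety
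\[
\DV=\{[V_6]\in\Gr(6,V_{10})\mid\sigma|_{V_6}=0\}
\]
and the Peskine variety
\[
\pesk=\{[v]\in\bP(V_{10})\mid\rank\sigma_v\le6\}.
\]
For general $\sigma$, the first is a hyperk\"ahler fourfold \cite{DV} and the second is a Fano sixfold carrying the same Hodge structure of K3 type \cite{BS}.

Following Hassett's work on special cubic fourfolds \cite{Has}, Brooke--Flapan--Frei--Marquand \cite{BFFM} asked when the transcendental part of this Hodge structure comes from a K3 surface or a cubic fourfold. We give new proofs of their two main theorems. The terminology is recalled in Section~\ref{sec:prelim}. In all congruence conditions, zero counts as a square.

\begin{theorem}[{\cite[Theorem 1.1]{BFFM}}]\label{thm:numerical}
For a very general trivector $\sigma$ of discriminant $d$, the following hold.
\begin{enumerate}
\item There is a K3 surface associated to $\sigma$ exactly when $4\nmid d$, $121\nmid d$, and each odd prime factor of $d$ is a square modulo $11$.
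\item There is a cubic fourfold of discriminant $d$ associated to $\sigma$ exactly when
\begin{enumerate}
\item[(a)] $d\equiv0$ or $2\bmod 6$;
\item[(b)] $9\nmid d$ and $121\nmid d$;
\item[(c)] $33$ is a square modulo every prime factor of $d$;
\item[(d)] in case $66\mid d$, the number of prime factors $p\equiv2\bmod3$ of $d$, counted with multiplicity, is odd.
\end{enumerate}
\end{enumerate}
\end{theorem}

The smallest discriminant allowed by (2) is $24$. A general trivector of this discriminant satisfies $\sigma(W_1,W_6,V_{10})=0$ for a unique flag $W_1\subset W_6\subset V_{10}$ \cite{BS}. The rationality of its Peskine sixfold has been studied by Benedetti--Faenzi \cite{BF} and Ohmiya \cite{Ohm}, and it was observed in \cite{BF} that $\pesk$ meets $\bP(W_6)$ in a cubic hypersurface.

\begin{theorem}[{\cite[Theorem 1.2]{BFFM}}]\label{thm:24}
For a very general trivector $\sigma$ of discriminant $24$, put $Y=\pesk\cap\bP(W_6)$, with its reduced structure. Then:
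\begin{enumerate}
\item $Y$ is a smooth cubic fourfold, and it has discriminant $24$;
\item $\DV\cong F(Y)$;
\item $Y$ is associated to $\sigma$.
\end{enumerate}
\end{theorem}

In \cite{BFFM}, the smoothness of $Y$ is checked on an example with \textsf{Magma}. The isomorphism is built starting from a line $\bP(V_2)\subset\pesk$, by completing $V_2$ to a flag $V_2\subset V_6\subset V_7$ of a kind introduced in \cite{BS}. The existence of $V_7$ takes a long case analysis of skew-symmetric matrices, and the conclusion relies on the structure theory of fibrations of hyperk\"ahler fourfolds.

We use the same flags, but start from $[V_6]\in\DV$. In this direction there is no existence problem, since for general $V_6$ the flag is simply
\[
V_6\cap W_6\ \subset\ V_6\ \subset\ V_6+W_1 .
\]
The map $V_6\mapsto V_6\cap W_6$ is birational onto $F(Y)$ because a binary form of positive degree has a root. It is an isomorphism by a parameter count and the purity of exceptional loci. The smoothness of $Y$ is a Bertini argument. As in \cite{BFFM}, smoothness and the isomorphism hold on a Zariski open set of trivectors of discriminant $24$. Our argument also accounts for the lines through $[W_1]$, over which $V_7$ turns out not to be unique (Remark~\ref{rem:pencil}).

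For Theorem~\ref{thm:numerical} we compare discriminant forms, as do \cite{Has} and \cite{BFFM}, but one prime at a time. A single lemma then covers K3 surfaces, cubic fourfolds and trivectors, and no classification of markings is needed. Milgram's formula replaces the case-by-case calculations with Legendre symbols.

\subsection*{Outline}
Section~\ref{sec:prelim} contains the definitions and the results that we quote, none of which is proved in \cite{BFFM}. Theorem~\ref{thm:numerical} is proved in Section~\ref{sec:assoc} and Theorem~\ref{thm:24} in Section~\ref{sec:24}. These two sections are independent.

\section{Preliminaries}\label{sec:prelim}

We work over $\bC$. A subscript on a vector space indicates its dimension.

\subsection{Discriminant forms}
The discriminant group $D(L)=L^*/L$ of a nondegenerate even lattice $L$ carries a nondegenerate quadratic form with values in $\bQ/2\bZ$. It is the orthogonal sum of its primary parts $D(L)_p$. The part $D(L)_p$ is the discriminant form of $L\otimes\bZ_p$, with values in $\bQ_p/2\bZ_p$. Isomorphisms are understood to preserve these forms. We use three standard facts.
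\begin{enumerate}
\item[(L1)] In an even unimodular lattice over $\bZ$ or $\bZ_p$, a primitive nondegenerate sublattice and its orthogonal complement have opposite discriminant forms \cite[\S1.6]{Nik}.
\item[(L2)] An indefinite even lattice of rank at least $3$ with cyclic discriminant group is determined by its signature and discriminant form \cite[Corollary 1.13.3]{Nik}.
\item[(L3)] If $L$ has signature $(r,s)$, then Milgram's formula \cite[Appendix 4]{MH} reads
\[
\sum_{x\in D(L)}e^{\pi i x^2}=|D(L)|^{1/2}\,e^{2\pi i(r-s)/8}.
\]
\end{enumerate}

\subsection{Cubic fourfolds}\label{subsec:cubics}
Let $Y$ be a smooth cubic fourfold. The lattice $H^4(Y,\bZ)$ is unimodular of rank $23$. By \cite{BD}, the variety $F(Y)$ is a hyperk\"ahler fourfold, and there is a Hodge isometry
\begin{equation}\label{eq:BD}
H^4(Y,\bZ)_\prim(-1)\cong H^2(F(Y),\bZ)_\prim .
\end{equation}
A \textbf{marking of discriminant $d$} is a primitive rank $2$ lattice $K_d\subset H^4(Y,\bZ)$ of Hodge classes that has determinant $d$ and contains the square of the hyperplane class. Smooth cubics with such a marking exist if and only if $d>6$ and $d\equiv0,2\bmod6$ \cite[Theorem 1.0.1]{Has}. A point of the period domain of cubic fourfolds is the period of a smooth cubic if and only if it has no marking of discriminant $2$ or $6$ \cite{Laz,Loo}.

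\subsection{Special trivectors}\label{subsec:special}
When $\DV$ is a smooth fourfold, it is hyperk\"ahler, and $H^2(\DV,\bZ)_\prim$ is an even lattice of signature $(2,20)$ and determinant $11$ \cite{DV}, \cite[\S2.2]{BS}. The Heegner divisor of discriminant $d$ consists of the periods that lie in the complex span of a primitive sublattice of signature $(2,19)$ and determinant $-d$. We write $\calP_d$ for the divisor of trivectors that dominates it under the period map, and say that the members of $\calP_d$ have \textbf{discriminant $d$}. The discriminants of such divisors are even and at least $22$ \cite{DHOV,Obe}. The first three have the following description.

\begin{theorem}[{\cite[Table 1 and Proposition 5.2]{BS}}]\label{thm:BS}
The divisors $\calP_{22}$, $\calP_{24}$, $\calP_{28}$ are irreducible and distinct. They consist of the trivectors for which, respectively,
\begin{itemize}
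\item $\sigma(V_3,V_3,V_{10})=0$ for some $V_3$;
\item $\sigma(W_1,W_6,V_{10})=0$ for some flag $W_1\subset W_6$, which is unique for general $\sigma\in\calP_{24}$;
\item $\sigma(V_4,V_7,V_7)=0$ for some flag $V_4\subset V_7$.
\end{itemize}
If $\sigma\notin\calP_{22}$, then $\DV$ is a smooth fourfold.
\end{theorem}

Let $d>22$ and let $\sigma\in\calP_d$ be very general. Then $\NS(\DV)$ has rank $2$, and
\[
T_\sigma:=\NS(\DV)^\perp\subset H^2(\DV,\bZ)_\prim
\]
is a primitive sublattice of signature $(2,19)$ and determinant $-d$ with no nonzero Hodge classes.

\begin{definition}[{\cite[\S4]{BFFM}}]
A polarized K3 surface $(S,h)$ of degree $d$ is \textbf{associated to $\sigma$} if $T_\sigma$ is Hodge isometric to $h^\perp\subset H^2(S,\bZ)$. A marked cubic fourfold $(Y,K_d)$ is \textbf{associated to $\sigma$} if $T_\sigma$ is Hodge isometric to $K_d^\perp(-1)$.
\end{definition}

For $d=22$ the variety $\DV$ is singular, and the definition is applied to the transcendental lattice of a smooth birational model.

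\subsection{Birational morphisms}
We need van der Waerden's purity theorem in the following form, which does not require $\Gamma$ to be normal.

\begin{theorem}[{\cite[Chapter 2, \S4.4]{Sha}}]\label{thm:purity}
Let $\alpha\colon\Gamma\to F$ be a birational morphism of irreducible projective varieties, with $F$ smooth. If $\alpha$ is not an isomorphism, then there is an irreducible subvariety $Z\subset\Gamma$ of codimension $1$ with $\dim\alpha(Z)<\dim Z$.
\end{theorem}

\section{Associated K3 surfaces and cubic fourfolds}\label{sec:assoc}

In this section we compare sublattices of three even lattices of rank $22$:
\begin{align*}
\Lambda_{-1}&=H^2(S,\bZ)\cong U^3\oplus E_8(-1)^2,\\
\Lambda_{3}&=H^4(Y,\bZ)_\prim(-1)\cong U^2\oplus E_8(-1)^2\oplus A_2(-1),\\
\Lambda_{11}&=H^2(\DV,\bZ)_\prim .
\end{align*}
They are indexed so that $\det\Lambda_m=m$. Fix an even integer $d>0$. A sublattice of $\Lambda_m$ has \textbf{type $d$} if it is primitive, of signature $(2,19)$, and of determinant $-d$.

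\subsection{Comparing the lattices}

\begin{proposition}\label{prop:compare}
Let $n\in\{-1,3\}$, and let $T\subset\Lambda_{11}$ and $T'\subset\Lambda_n$ have type $d$. Then $T\cong T'$ if and only if
\begin{enumerate}
\item[(i)] $11n$ is a square modulo $2d$, and
\item[(ii)] in case $n=3$ and $33\mid d$, we have $d/3\equiv2\bmod3$.
\end{enumerate}
\end{proposition}

The proof rests on one local computation.

\begin{lemma}\label{lem:local}
Let $T\subset\Lambda_m$ have type $d$, and let $p$ be a prime factor of $d$.
\begin{enumerate}
\item If $p\ne m$, then $D(T)_p$ is cyclic, with a generator of square $m/d\in\bQ_p/2\bZ_p$.
\item If $p=m$, then $D(T)_p\cong D(\Lambda_m)$ when $p^2\nmid d$, and $D(T)_p$ is not cyclic when $p^2\mid d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Lambda=\Lambda_m$, $T^\perp=\bZ v$ and $v\cdot\Lambda=\delta\bZ$ with $\delta>0$. The class of $v/\delta$ in $D(\Lambda)$ has order $\delta$, so $\delta\mid m$. Pairing with $v$ shows that $T\oplus\bZ v$ has index $|v^2|/\delta$ in $\Lambda$. Comparing determinants gives
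\[
v^2=-d\delta^2/m .
\]
If $p\ne m$, then $\Lambda\otimes\bZ_p$ is unimodular and $\delta$ is a $p$-adic unit. The group $D(\bZ v)_p$ is generated by $\delta v/v^2$, of square $-m/d$. Thus (1) follows from (L1).

Suppose $p=m$. If $\delta=p$, then $D(\Lambda)$ is generated by $v/p$, whose square $-d/p$ is an integer. This contradicts nondegeneracy, so $\delta=1$ and $v^2=-d/p$. If $p^2\nmid d$, then $v$ spans a unimodular summand of $\Lambda\otimes\bZ_p$, and $D(T)_p\cong D(\Lambda)$.

If $p^2\mid d$, consider the image $\bar v$ of $v$ in $\Lambda/p\Lambda$. It is isotropic. Since $\delta=1$, it lies outside the one-dimensional radical of $\Lambda/p\Lambda$, and $T/pT=\bar v^\perp$. The radical of $T/pT$ contains both $\bar v$ and that line, so it has dimension at least $2$. This radical is isomorphic to the $p$-torsion subgroup of $D(T)$, which is therefore not cyclic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
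For each prime $p\mid d$, at least one of $D(T)_p$ and $D(T')_p$ is cyclic by Lemma~\ref{lem:local}(1). So by (L2), we have $T\cong T'$ if and only if $D(T)_p\cong D(T')_p$ for all $p\mid d$.

If $p\nmid11n$, the two forms are isomorphic exactly when $11\equiv nk^2\bmod 2d\bZ_p$ for some unit $k$, that is, when $11n$ is a square in $\bZ_p/2d\bZ_p$. If $p\mid11n$, the two underlying groups are isomorphic exactly when $p^2\nmid d$, which again says that $11n$ is a square in $\bZ_p/2d\bZ_p$. Hence (i) is necessary.

Assume (i). The forms can then differ only at primes $p$ dividing both $11n$ and $d$, and there both groups are $\bZ/p\bZ$. The two isomorphism classes of nondegenerate forms on $\bZ/p\bZ$ have opposite Gauss sums. The sum in (L3) is the product of the Gauss sums of the primary parts, and it has the same nonzero value for $T$ and $T'$. Therefore the forms differ at an even number of primes.

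It follows that $T\cong T'$ unless $n=3$ and $33\mid d$, in which case $T\cong T'$ if and only if the forms agree at $3$. The generators of $D(T)_3$ have square $11/d$, and those of $D(T')_3\cong D(A_2(-1))$ have square $-2/3$. These values agree in $\bQ_3/\bZ_3$ exactly when $d/3\equiv2\bmod3$.
\end{proof}

\subsection{The numerical conditions}

\begin{proof}[Proof of Theorem~\ref{thm:numerical}]
If $d=22$, then $\DV$ is birational to the Hilbert square of a K3 surface of degree $22$ \cite[\S3]{DV}, and no cubic fourfold has discriminant $22$. Both facts agree with the statement, so assume $d>22$.

The lattice $\Lambda_{-1}$ has a sublattice $T'=h^\perp$ of type $d$, where $h$ is primitive of square $d$. Condition (a) is necessary for a cubic of discriminant $d$ to exist. When it holds, $\Lambda_3$ has a sublattice $T'=K_d^\perp(-1)$ of type $d$.

In either case, an isometry $T_\sigma\cong T'$ transports the Hodge structure of $T_\sigma$ to a period point whose lattice of Hodge classes is exactly $\bZ h$, respectively $K_d$. In the first case, this is the period of a K3 surface by the surjectivity of the period map, and one of $\pm h$ is ample. In the second case, it is the period of a smooth cubic by Section~\ref{subsec:cubics}. Conversely, an associated variety gives an isometry from $T_\sigma$ to a sublattice of type $d$. So an associated K3 surface exists if and only if (i) holds for $n=-1$, and an associated cubic exists if and only if (a) holds and (i), (ii) hold for $n=3$.

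It remains to unwind these conditions. The integer $-11$ is a square modulo $4$ and $11$, but not modulo $8$ or $121$. For any other prime $p$ we have $\left(\frac{-11}{p}\right)=\left(\frac{p}{11}\right)$. With Hensel's lemma, this gives (1). Since $33\equiv1\bmod8$ is a square in $\bZ_2$, condition (i) for $n=3$ is likewise equivalent to (b) and (c). Finally, if $3\mid d$ and $9\nmid d$, then $d/3\equiv(-1)^r\bmod3$, where $r$ is the number counted in (d). Thus (ii) becomes (d).
\end{proof}

\section{Trivectors of discriminant 24}\label{sec:24}

Fix a flag $W_1=\bC w\subset W_6\subset V_{10}$ and a two-form $\omega$ on $V_{10}$ with kernel $W_6$. Let
\[
\Sigma=\{\sigma\in\textstyle\bigwedge^3V_{10}^\vee\mid\sigma_w=\omega\},
\]
an affine space under $\bigwedge^3(V_{10}/W_1)^\vee$. Its $\GL(V_{10})$-translates sweep out all trivectors for which some $\sigma_v$ has rank $4$, and these are dense in $\calP_{24}$. It is therefore enough to study a general $\sigma\in\Sigma$. By Theorem~\ref{thm:BS}, such a $\sigma$ lies outside $\calP_{22}\cup\calP_{28}$.

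For $v\in W_6\setminus W_1$, the kernel of $\sigma_v$ contains $v$ and $w$. We obtain an affine-linear map
\begin{equation}\label{eq:ev}
\Sigma\longrightarrow\textstyle\bigwedge^2\bigl(V_{10}/\langle v,w\rangle\bigr)^\vee,\qquad\sigma\longmapsto\sigma_v .
\end{equation}
This map is \emph{surjective}. Indeed, let $\lambda$ be a linear form with $\lambda(v)=1$ and $\lambda(w)=0$. For any $\eta$ in the target, adding $\lambda\wedge\eta$ to $\sigma$ preserves $\sigma_w$ and adds $\eta$ to $\sigma_v$.

\subsection{The cubic fourfold}
The Pfaffian equation of $Y=\pesk\cap\bP(W_6)$ used below is due to Benedetti--Faenzi \cite[Lemma 3.4]{BF}.

\begin{proposition}\label{prop:smooth}
For general $\sigma\in\Sigma$, the variety $Y$ is a smooth cubic fourfold, and $\sigma_v$ has rank exactly $6$ for every $[v]\in Y\setminus\{[w]\}$.
\end{proposition}

\begin{proof}
Identify $\bigwedge^8V_{10}^\vee$ with $\bigwedge^2V_{10}$ by means of a volume form. For $v\in W_6\setminus W_1$, the exterior power $\sigma_v^4$ is pulled back from the eight-dimensional space $V_{10}/\langle v,w\rangle$. Hence
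\[
\sigma_v^4=f_\sigma(v)\,w\wedge v
\]
for a scalar $f_\sigma(v)$. If $x_1,\dots,x_5$ are coordinates on $W_6/W_1$, this identity shows that each $x_if_\sigma$ is a quartic form on $W_6$. So $f_\sigma$ is a cubic form, with coefficients polynomial in $\sigma$. Away from $[w]$, its zero set is $Y$.

Consider first the point $[w]\in Y$. Fix $v\in W_6\setminus W_1$. Since $\omega^3=0$, we have
\[
f_\sigma(tw+v)\,w\wedge v=(t\omega+\sigma_v)^4=6t^2\,\omega^2\wedge\sigma_v^2+4t\,\omega\wedge\sigma_v^3+\sigma_v^4 .
\]
There is no term in $t^3$, so $f_\sigma(w)=0$. The term in $t^2$ gives the derivative of $f_\sigma$ at $w$ in the direction $v$, and it is nonzero for general $\sigma$ because \eqref{eq:ev} is surjective. So the hypersurface $\{f_\sigma=0\}$ passes through $[w]$ and is smooth there.

Now let $B=\bP(W_6)\setminus\{[w]\}$. Two-forms of rank at most $4$ on $\bC^8$ have codimension $\binom42=6$, while $\dim B=5$. By the surjectivity of \eqref{eq:ev}, there is a dense open set $\Sigma^\circ\subset\Sigma$ such that $\rank\sigma_v\ge6$ on all of $\Sigma^\circ\times B$. For fixed $v$, the function $\sigma\mapsto f_\sigma(v)$ is a nonzero multiple of the composition of \eqref{eq:ev} with the Pfaffian $\eta\mapsto\eta^4$. The differential $4\eta^3\wedge(-)$ of the Pfaffian is nonzero when $\eta$ has rank $6$. Thus the hypersurface $\{f_\sigma(v)=0\}\subset\Sigma^\circ\times B$ is smooth. By generic smoothness, so is its fiber over a general $\sigma$.
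\end{proof}

\subsection{Isotropic flags}
We will compare $\DV$ and $F(Y)$ using flags $V_2\subset V_6\subset V_7$ such that
\begin{equation}\label{eq:flags}
V_2\subset W_6,\qquad\sigma|_{V_6}=0,\qquad\sigma(V_2,V_7,V_7)=0 .
\end{equation}
For a two-form of rank $2r$ on $V_{10}$, every maximal isotropic subspace has dimension $10-r$ and equals its own orthogonal. In particular, \eqref{eq:flags} forces $\rank\sigma_v\le6$ for all $v\in V_2$, so $\bP(V_2)$ is a line on $Y$.

The next two lemmas show that this line determines the flag, unless it passes through $[w]$. The first collects two observations that also appear in \cite[\S5]{BFFM}.

\begin{lemma}\label{lem:seven}
Let $\sigma\notin\calP_{28}$. For every $V_7\subset V_{10}$, the kernel $\{v\in V_7\mid\sigma(v,V_7,V_7)=0\}$ has dimension at most $2$, and $\sigma$ vanishes on at most one hyperplane of $V_7$.
\end{lemma}

\begin{proof}
The form $\sigma|_{V_7}$ is not a wedge product of three linear forms, since their common kernel would contain a $V_4$ with $\sigma(V_4,V_7,V_7)=0$. If the kernel had dimension at least $3$, then $\sigma|_{V_7}$ would descend to a four-dimensional space, where every three-form is such a product. If $\sigma|_{V_7}$ vanished on distinct hyperplanes $\ker\lambda$ and $\ker\lambda'$, it would be divisible by $\lambda\wedge\lambda'$, and so would again be such a product.
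\end{proof}

The second is a special case of Kronecker's theory of pencils, but it has a direct proof.

\begin{lemma}\label{lem:pencil}
Suppose that $\sigma_v$ has rank $6$ for every nonzero $v\in V_2$. Then at most one $V_7$ satisfies $\sigma(V_2,V_7,V_7)=0$.
\end{lemma}

\begin{proof}
Let $V_7$ and $V_7'$ be two such subspaces, with intersection $I$. For nonzero $v\in V_2$, each of them is its own orthogonal with respect to $\sigma_v$. Hence $\sigma_v$ induces a perfect pairing
\[
V_7/I\times V_7'/I\longrightarrow\bC .
\]
Its determinant is a homogeneous polynomial of degree $7-\dim I$ in $v\in V_2$ with no zero on $\bP(V_2)$. The degree must be $0$, so $V_7=V_7'$.
\end{proof}

Subspaces containing $w$ are dealt with by counting parameters. The first locus below is the uniruled divisor of \cite[\S5]{BS}.

\begin{lemma}\label{lem:count}
For general $\sigma\in\Sigma$:
\begin{enumerate}
\item the points $[V_6]\in\DV$ with $w\in V_6$ form a set of dimension at most $3$;
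\item the flags satisfying \eqref{eq:flags} with $w\in V_2$ form a set of dimension at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $\omega$-isotropic subspace lies in a maximal one $V_8\supset W_6$. These correspond to the Lagrangian planes of $V_{10}/W_6$, so they depend on $3$ parameters.

In (1), the space $V_6$ is $\omega$-isotropic. The $\omega$-isotropic spaces $V_6\supset W_1$ depend on at most $3+\dim\Gr(5,7)=13$ parameters. For each of them, restriction maps $\Sigma$ onto $\bigwedge^3(V_6/W_1)^\vee$, so $\sigma|_{V_6}=0$ has codimension $10$ in $\Sigma$. The pairs $(\sigma,V_6)$ thus form a set of dimension at most $\dim\Sigma+3$, which proves (1).

In (2), it suffices by Lemma~\ref{lem:seven} to count pairs $V_2\subset V_7$. Here $V_7$ is $\omega$-isotropic. There are $4$ parameters for $V_2=\langle v,w\rangle\subset W_6$, then $3$ for $V_8$, and $5$ for the hyperplane $V_7/V_2\subset V_8/V_2$, for a total of $12$. By the surjectivity of \eqref{eq:ev}, the vanishing of $\sigma_v$ on $V_7/V_2$ has codimension $\binom52=10$ in $\Sigma$. This proves (2) in the same way.
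\end{proof}

\subsection{The variety of lines}

\begin{proposition}\label{prop:iso}
For general $\sigma\in\Sigma$, there is an isomorphism $\DV\to F(Y)$ that sends $[V_6]$ to the line $\bP(V_6\cap W_6)$ whenever $w\notin V_6$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:BS} and Proposition~\ref{prop:smooth}, both $\DV$ and $F(Y)$ are smooth irreducible fourfolds with trivial canonical bundle. By Lemma~\ref{lem:count}(1), the open set $X^\circ=\{[V_6]\in\DV\mid w\notin V_6\}$ is dense. For $[V_6]\in X^\circ$, put
\[
V_2=V_6\cap W_6,\qquad V_7=V_6+W_1 .
\]
Since $\sigma|_{V_6}=0$ and $\sigma(W_6,W_1,V_{10})=0$, we have $\sigma(V_2,V_7,V_7)=0$. The space $V_2$ has dimension at least $6+6-10=2$, hence exactly $2$ by Lemma~\ref{lem:seven}. This defines a morphism from $X^\circ$ to the variety of flags $V_2\subset V_6\subset V_7$.

Let $\Gamma$ be the closure of its image. It is an irreducible projective fourfold, and the closed conditions \eqref{eq:flags} hold on all of it. Remembering only $V_2$, or only $V_6$, gives morphisms
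\[
F(Y)\xleftarrow{\ \alpha\ }\Gamma\xrightarrow{\ \beta\ }\DV,
\]
and $\beta$ is birational by construction.

Let $\Gamma_w\subset\Gamma$ be the closed set where $w\in V_2$. It has dimension at most $2$ by Lemma~\ref{lem:count}(2). Outside $\Gamma_w$, the space $V_2$ determines $V_7$ by Proposition~\ref{prop:smooth} and Lemma~\ref{lem:pencil}, and $V_7$ determines $V_6$ by Lemma~\ref{lem:seven}. So $\alpha$ is injective outside a closed set of codimension at least $2$. It is therefore birational and contracts no divisor. By Theorem~\ref{thm:purity}, it is an isomorphism.

We obtain a birational morphism $\psi=\beta\circ\alpha^{-1}\colon F(Y)\to\DV$. Its Jacobian determinant is a nonzero section of a trivial line bundle on $F(Y)$, so it vanishes nowhere. Thus $\psi$ contracts no divisor, and it too is an isomorphism. Its inverse is the required map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:24}]
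Propositions~\ref{prop:smooth} and~\ref{prop:iso} give the smoothness of $Y$ and part (2). Let $K\subset H^4(Y,\bZ)$ be the lattice of Hodge classes. Taking transcendental parts in \eqref{eq:BD} and using (2), we get Hodge isometries
\[
K^\perp(-1)\cong\NS(F(Y))^\perp\cong T_\sigma .
\]
As $\sigma\in\calP_{24}$ is very general, $T_\sigma$ has rank $21$ and determinant $-24$. Since $H^4(Y,\bZ)$ is unimodular of rank $23$, the positive definite lattice $K$ has rank $2$ and determinant $24$. So $K$ is a marking of discriminant $24$, and $(Y,K)$ is associated to $\sigma$. This completes (1) and proves (3).
\end{proof}

\begin{remark}\label{rem:pencil}
The conclusion of Lemma~\ref{lem:pencil} fails for every line $\bP(V_2)\subset Y$ through $[w]$. Write $V_2=\langle v,w\rangle$, take the flag in $\Gamma$ over this line, and choose an $\omega$-isotropic $V_8\supset V_7$. The form $\sigma_v$ on $V_8/V_2$ vanishes on a hyperplane, so it has rank at most $2$ and vanishes on a whole pencil of hyperplanes. Each of these gives a $V_7'\supset V_2$ with $\sigma(V_2,V_7',V_7')=0$. Such lines exist, since a cubic fourfold is covered by lines. The uniqueness of $V_7$ asserted in \cite[Proposition 5.1]{BFFM} must therefore be restricted so as to exclude them. In the proof above, they are handled by Lemma~\ref{lem:count}(2) and purity.
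\end{remark}

\begin{thebibliography}{BFFM25}

\bibitem[BD85]{BD}
A.~Beauville and R.~Donagi, \emph{La vari\'et\'e des droites d'une hypersurface cubique de dimension $4$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{301} (1985), 703--706.

\bibitem[BF22]{BF}
V.~Benedetti and D.~Faenzi, \emph{Rationality of Peskine varieties}, arXiv:2211.16129.

\bibitem[BS21]{BS}
V.~Benedetti and J.~Song, \emph{Some divisors in the moduli space of Debarre--Voisin varieties}, arXiv:2106.06859 (numbering as in the revised version).

\bibitem[BFFM25]{BFFM}
C.~Brooke, L.~Flapan, S.~Frei, and L.~Marquand, \emph{Peskine sixfolds and Debarre--Voisin fourfolds with associated cubic fourfolds}, arXiv:2509.18339.

\bibitem[DHOV20]{DHOV}
O.~Debarre, F.~Han, K.~O'Grady, and C.~Voisin, \emph{Hilbert squares of K3 surfaces and Debarre--Voisin varieties}, J. \'Ec. polytech. Math. \textbf{7} (2020), 653--710.

\bibitem[DV10]{DV}
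O.~Debarre and C.~Voisin, \emph{Hyper-K\"ahler fourfolds and Grassmann geometry}, J. Reine Angew. Math. \textbf{649} (2010), 63--87.

\bibitem[Has00]{Has}
B.~Hassett, \emph{Special cubic fourfolds}, Compositio Math. \textbf{120} (2000), 1--23.

\bibitem[Laz10]{Laz}
R.~Laza, \emph{The moduli space of cubic fourfolds via the period map}, Ann. of Math. (2) \textbf{172} (2010), 673--711.

\bibitem[Loo09]{Loo}
E.~Looijenga, \emph{The period map for cubic fourfolds}, Invent. Math. \textbf{177} (2009), 213--233.

\bibitem[MH73]{MH}
J.~Milnor and D.~Husemoller, \emph{Symmetric bilinear forms}, Springer, 1973.

\bibitem[Nik80]{Nik}
V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR-Izv. \textbf{14} (1980), 103--167.

\bibitem[Obe22]{Obe}
G.~Oberdieck, \emph{Gromov--Witten theory and Noether--Lefschetz theory for holomorphic-symplectic varieties}, Forum Math. Sigma \textbf{10} (2022).

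\bibitem[Ohm26]{Ohm}
Y.~Ohmiya, \emph{Odd-degree cycles and rationality of Peskine sixfolds of discriminant 24}, arXiv:2611.18921.

\bibitem[Sha13]{Sha}
I.~R.~Shafarevich, \emph{Basic algebraic geometry 1}, third edition, Springer, 2013.

\end{thebibliography}
\end{document}
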